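# A short proof of the coupling theorem for spot volatility in pure-jump semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Chen and Li proved that the local power variation of a stable-driven semimartingale, over a block of $k$ increments, can be coupled with an average of $k$ independent powers of stable variables. We give a one-page proof directly from the characteristic function that defines the model. It quotes no inequality for stochastic integrals and treats all powers $p$ at once. It also removes a factor $p\wedge1$ from the exponent of the error, and the resulting rate is sharp. The other five theorems of their paper follow from the same estimate.

## 1. The theorem and its background

### Setting

On a filtered probability space satisfying the usual conditions, let
$$
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_{s-}\,dZ_s .
$$
The processes $b,\sigma,Z$ are adapted and càdlàg, and for some $\beta\in(0,2)$,
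$$
\mathbb E\big[e^{\mathrm iu(Z_t-Z_s)}\mid\mathcal F_s\big]=e^{-(t-s)|u|^\beta/2}\qquad(s\le t,\ u\in\mathbb R). \tag{1}
$$
In particular, $Z_t-Z_s$ is independent of $\mathcal F_s$. Fix a horizon $T$. The following is Assumption 1 of [9].

**Assumption A.** There are $\kappa>0$ and a sequence of stopping times increasing to infinity such that, for each $\tau$ in the sequence and some constant $K$ depending on it,
$$
|b_s|+|\sigma_s|+|\sigma_s|^{-1}\le K\quad(s\le\tau),\qquad
\mathbb E|\sigma_{r\wedge\tau}-\sigma_{s\wedge\tau}|^2\le K|r-s|^{2\kappa}\quad(r,s\in[0,T]).
$$

Put $\Delta=T/n$ and normalize the increments:
$$
x_i=\Delta^{-1/\beta}\big(X_{i\Delta}-X_{(i-1)\Delta}\big),\qquad
z_i=\Delta^{-1/\beta}\big(Z_{i\Delta}-Z_{(i-1)\Delta}\big).
$$
By (1), the $z_i$ are i.i.d. with characteristic function $e^{-|u|^\beta/2}$, whatever the value of $n$. This function is integrable, so $z_i$ has a density.

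Consider a block $I=\{(j-1)k+1,\dots,jk\}\subset\{1,\dots,n\}$. It starts at time $a=(j-1)k\Delta$. Let $t\in[a,a+k\Delta)$. Both $j$ and $t$ are deterministic and may depend on $n$. All limits are as $n\to\infty$.

The estimator in [9] is $k^{-1}\sum_{i\in I}|X_{i\Delta}-X_{(i-1)\Delta}|^p$, and its target is $\Delta^{p/\beta}|\sigma_t|^p$. Their ratio is the first average below.

**Theorem 1.** *Suppose that Assumption A holds, $\beta\in(1,2)$ and $k$ is fixed. Put $\rho=\kappa\wedge(1-1/\beta)$. Then for every $p>0$,*
$$
\frac1k\sum_{i\in I}\Big|\frac{x_i}{\sigma_t}\Big|^p-\frac1k\sum_{i\in I}|z_i|^p=O_{\mathbb P}(\Delta^{\rho}). \tag{2}
$$

### What was known

Bollerslev, Li and Liao [1] introduced fixed-$k$ coupling in the Brownian case. The main theorem of Yan, Chen and Li [9, Theorem 1] is (2) with the weaker bound $O_{\mathbb P}(\Delta^{(p\wedge1)\rho})$. The sequel [2] studies uniform consistency for growing blocks. I know of no proof of the fixed-$k$ theorem other than the one in [9], which has three stages.

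1. It quotes the weak-type inequality for stable integrals of Giné and Marcus [3]; see also Rosiński and Woyczyński [8]. The standard proof of this inequality starts from the tail of the stable law. It truncates the summands of an approximating sum, obtains a martingale by symmetry, and estimates truncated second moments (see [5, Section 3]). Another proof separates the small and large jumps of $Z$ (see [6]).
2. It converts that inequality into a moment inequality [9, Lemma 4].
3. It freezes $\sigma$ at the start of the block and compares $p$-th powers, with separate arguments for $p\le1$ and $p>1$.

### What is new

We keep the standard step of freezing $\sigma$ and simplify the rest.

* Stage 1 is replaced by a telescoping sum that uses only (1) and $1-e^{-y}\le y$. It needs no stable tail asymptotics, Lévy measure, splitting of jumps or martingale inequality.
* Stage 2 disappears from the proof of Theorem 1.
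* In stage 3 we divide by $z_i$ before taking powers. Then only the behaviour of $|y|^p$ near $y=1$ matters. This removes both the case distinction and the factor $p\wedge1$.

The statement of Lemma 2 below is not new: it is a fixed-time case of the Giné–Marcus inequality. The tools used to prove it are also classical. Telescoping characteristic functions is the device of Lindeberg and Lévy from the central limit theorem, and the averaging step is Lévy's. Related uses of conditional characteristic functions appear in [4] and [8]. The contribution is the short, complete route to Theorem 1, together with the sharp rate.

The only fact we use about stochastic integration is that, for an adapted càdlàg $H$, the left-point Riemann sums converge in probability to $\int H_{r-}\,dZ_r$ [7, Chapter II, Theorem 21].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 are complements.

## 2. The proof

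**Lemma 2.** *Let $\beta\in(0,2)$. Let $H$ be adapted and càdlàg on $[s,s+\Delta]$, with $\mathbb E|H_r|^\beta\le h^\beta$ for all $r$ in that interval. Then $Y=\Delta^{-1/\beta}\int_s^{s+\Delta}H_{r-}\,dZ_r$ satisfies*
$$
\mathbb P(|Y|\ge\lambda)\le(2h/\lambda)^\beta\qquad(\lambda>0).
$$

*Proof.* Put $s_l=s+l\Delta/N$. Define the Riemann sums by $S_0=0$ and
$$
S_{l+1}=S_l+\Delta^{-1/\beta}H_{s_l}(Z_{s_{l+1}}-Z_{s_l}).
$$
Both $S_l$ and $H_{s_l}$ are $\mathcal F_{s_l}$-measurable. Conditioning on $\mathcal F_{s_l}$ and using (1) gives
$$
\big|\mathbb Ee^{\mathrm iuS_{l+1}}-\mathbb Ee^{\mathrm iuS_l}\big|
=\Big|\mathbb E\Big[e^{\mathrm iuS_l}\big(e^{-|uH_{s_l}|^\beta/(2N)}-1\big)\Big]\Big|
\le\frac{|uh|^\beta}{2N}.
$$
Sum over $0\le l<N$ and let $N\to\infty$. Since $S_N\to Y$ in probability, we obtain
$$
\mathbb E[1-\cos uY]\le\tfrac12|uh|^\beta .
$$
Now average over $u\in[0,2/\lambda]$. The function $1-(\sin y)/y$ is nonnegative, and it is at least $1/2$ when $|y|\ge2$. Hence
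$$
\tfrac12\,\mathbb P(|Y|\ge\lambda)\le\mathbb E\Big[1-\frac{\sin(2Y/\lambda)}{2Y/\lambda}\Big]\le\tfrac12(2h/\lambda)^\beta. \qquad\blacksquare
$$

*Proof of Theorem 1.* Stopping $b$ and $\sigma$ at $\tau$ changes nothing on the event $\{\tau>T\}$, whose probability can be made arbitrarily close to 1. So we may assume that the bounds in Assumption A hold with $\tau=\infty$. By Jensen's inequality, for $r\in[a,a+k\Delta]$,
$$
\big(\mathbb E|\sigma_r-\sigma_a|^\beta\big)^{1/\beta}\le h:=K^{1/2}(k\Delta)^\kappa. \tag{3}
$$

For $i\in I$, the variable $\sigma_a$ is $\mathcal F_{(i-1)\Delta}$-measurable, so
$$
x_i-\sigma_az_i=\Delta^{-1/\beta}\int_{(i-1)\Delta}^{i\Delta}b_r\,dr
+\Delta^{-1/\beta}\int_{(i-1)\Delta}^{i\Delta}(\sigma_{r-}-\sigma_a)\,dZ_r. \tag{4}
$$
The first term is at most $K\Delta^{1-1/\beta}$ in absolute value. The second is $O_{\mathbb P}(\Delta^\kappa)$ by (3) and Lemma 2. Also $\sigma_t-\sigma_a=O_{\mathbb P}(\Delta^\kappa)$ by (3). Therefore $x_i-\sigma_tz_i=O_{\mathbb P}(\Delta^\rho)$.

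The variable $1/z_i$ is almost surely finite and its law does not depend on $n$, so it is $O_{\mathbb P}(1)$. Since $|\sigma_t|^{-1}\le K$, it follows that
$$
\frac{x_i}{\sigma_tz_i}=1+O_{\mathbb P}(\Delta^\rho).
$$
The function $|y|^p$ is Lipschitz near $y=1$, so also $|x_i/(\sigma_tz_i)|^p=1+O_{\mathbb P}(\Delta^\rho)$. Multiply by $|z_i|^p=O_{\mathbb P}(1)$ and average over the $k$ indices in $I$. $\blacksquare$

## 3. The rate is sharp

For the coupling in (2), the bound cannot be improved to $o_{\mathbb P}(\Delta^\rho)$ for any $p$, $k$, $\beta$ or $\kappa$. Take $j=1$, and let $\zeta_1,\dots,\zeta_k$ be i.i.d. with the law of $z_1$.

*Case $\rho=1-1/\beta$.* Take $b=\sigma=1$, so that $x_i=z_i+\Delta^\rho$. The left side of (2), divided by $\Delta^\rho$, converges in law to
$$
\frac pk\sum_{i=1}^k\operatorname{sgn}(\zeta_i)|\zeta_i|^{p-1}.
$$
This is a sum of independent nonconstant variables, so it is not almost surely zero.

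*Case $\rho=\kappa$.* Here $\kappa<1$, so $b=0$ and $\sigma_s=1+s^\kappa$ satisfy Assumption A. The left sides of (2) for $t=0$ and $t=\Delta/2$ differ by
$$
\Big(1-\big(1+(\Delta/2)^\kappa\big)^{-p}\Big)\,\frac1k\sum_{i=1}^k|x_i|^p .
$$
By Theorem 1, this difference divided by $\Delta^\kappa$ converges in law to $p\,2^{-\kappa}k^{-1}\sum_i|\zeta_i|^p>0$. So the two errors cannot both be $o_{\mathbb P}(\Delta^\kappa)$.

The bound in [9] suggested that choosing $p<1$ worsens the approximation. In fact the worst-case order of the coupling error is the same for every $p$.

## 4. The other five theorems of [9]

Theorems 2–6 of [9] concern differenced increments and growing blocks. For differenced increments they use the following hypothesis.

**Assumption B.** Assumption A holds and, for some $\tilde\kappa>0$ and the same $\tau$ and $K$,
$$
\mathbb E|b_{r\wedge\tau}-b_{s\wedge\tau}|^2\le K|r-s|^{2\tilde\kappa}\qquad(r,s\in[0,T]).
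$$

We treat two cases together. In each, the block supplies $m$ pairs $(v_i,w_i)$ with the $w_i$ i.i.d., and all sums run over these pairs.

| Case | Hypothesis | $(v_i,w_i)$ | $m$ | $\eta$ |
|---|---|---|---|---|
| plain | A | $(x_i,z_i)$ for $i\in I$ | $k$ | $1-1/\beta$ |
| differenced | B, $k$ even | $(x_{2i}-x_{2i-1},\,z_{2i}-z_{2i-1})$ for $2i\in I$ | $k/2$ | $1+\tilde\kappa-1/\beta$ |

We assume $\eta>0$. In each case this is exactly the range of $\beta$ allowed in [9].

**Theorem 3.** *In both cases the following hold.*

*(a) If $k$ is fixed and $p>0$, then*
$$
\frac1m\sum|v_i/\sigma_t|^p-\frac1m\sum|w_i|^p=O_{\mathbb P}(\Delta^{\kappa\wedge\eta}).
$$

*(b) Let $0<p<\beta$ with $p\ne\beta/2$. Put $q=p\wedge1$ and $\nu=\frac12\wedge(1-p/\beta)$. Suppose that $k\asymp\Delta^{-\gamma}$, where*
$$
0<\gamma<\frac{\eta}{\nu/q}\wedge\frac{\kappa}{\kappa+\nu/q}. \tag{5}
$$
*With $c=\mathbb E|w_i|^p$, define*
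$$
\widehat V=\frac{\Delta^{p/\beta}}{cm}\sum|v_i|^p,\qquad V=\Delta^{p/\beta}|\sigma_t|^p,\qquad M=\frac1{cm}\sum|w_i|^p .
$$
*Then for $f(y)=\log y$, or $f(y)=y^r$ with $r>0$, there is $\varepsilon>0$ such that*
$$
m^\nu\,\frac{f(\widehat V)-f(V)}{f'(\widehat V)\,\widehat V}-m^\nu(M-1)=o_{\mathbb P}(\Delta^\varepsilon).
$$

**Comparison with [9].** In the differenced case, part (a) is [9, Theorem 2] without the factor $p\wedge1$ in the exponent.

In part (b), $m^\nu(M-1)$ is the coupling variable of [9, Theorems 3–6]. The ratio $\nu/q$ equals $1/(2p)$ for $p<\beta/2$, equals $1/p-1/\beta$ for $\beta/2<p<1$, and equals $1-p/\beta$ for $p\ge1$. In the last range $\nu/q\le\eta$, so the first upper bound in (5) is redundant.

Thus the plain case is exactly [9, Theorems 3 and 4]. The differenced case contains [9, Theorems 5 and 6], which for $p<1$ require the smaller bound $\eta/(\tilde\kappa+\nu/q)$ in place of $\eta/(\nu/q)$.

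*Proof.* Localize as in Section 2. Put $e_i=v_i-\sigma_aw_i$ and $\delta=(k\Delta)^\kappa+\Delta^\eta$. Constants $C$ below do not depend on $i$, $k$ or $n$.

Formulas (3) and (4) hold for every $k$ and every $\beta\in(0,2)$. They show that $e_i$ is a drift term plus one or two integrals covered by Lemma 2 with $h\le C\delta$. In the plain case the drift term is bounded by $K\Delta^\eta$. In the differenced case it equals
$$
\Delta^{-1/\beta}\int_{(2i-1)\Delta}^{2i\Delta}(b_s-b_{s-\Delta})\,ds,
$$
which has $L^2$ norm at most $K^{1/2}\Delta^\eta$. Apply Markov's inequality with exponent $\beta$ to the drift term and Lemma 2 to the integrals. This gives
$$
\mathbb P(|e_i|\ge\lambda\delta)\le C\lambda^{-\beta}\qquad(\lambda>0). \tag{6}
$$

*Part (a).* By (3) and (6), $v_i-\sigma_tw_i=O_{\mathbb P}(\Delta^{\kappa\wedge\eta})$. The law of $w_i$ has a density and does not depend on $n$. So the last paragraph of Section 2 applies unchanged.

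*Part (b).* Condition (5) says that $\gamma>0$ and
$$
\theta:=q\min\{\eta,\kappa(1-\gamma)\}-\gamma\nu>0 .
$$
In particular $m^\nu\delta^q=O(\Delta^\theta)$ and $\delta\to0$.

*Step 1: $M-1=O_{\mathbb P}(m^{-\nu})$.* This is a classical fact about i.i.d. sums, and we include the argument. Put $\xi_i=|w_i|^p/c$ and $\alpha=\beta/p>1$. Lemma 2 with $H=1$ shows that $c<\infty$ and $\mathbb P(\xi_i>y)\le Cy^{-\alpha}$.

If $\alpha>2$, then $\xi_i$ has finite variance, and Chebyshev's inequality gives the claim. If $\alpha<2$, put $L=m^{1/\alpha}$. The centred sum of the $\xi_i\mathbf 1_{\{\xi_i\le L\}}$ has variance at most $CmL^{2-\alpha}=CL^2$. The centred sum of the $\xi_i\mathbf 1_{\{\xi_i>L\}}$ has $L^1$ norm at most $CmL^{1-\alpha}=CL$. Hence $M-1=O_{\mathbb P}(L/m)=O_{\mathbb P}(m^{-\nu})$.

*Step 2: the ratio $R=\widehat V/V$ satisfies $R-M=O_{\mathbb P}(\delta^q)$.* For $y\in\mathbb R^m$, put
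$$
\|y\|=\Big(\frac1{cm}\sum|y_i|^p\Big)^{q/p}.
$$
This satisfies the triangle inequality, by subadditivity if $p\le1$ and by Minkowski's inequality if $p>1$. Integrating (6) gives $\mathbb E|e_i|^p\le C\delta^p$, so
$$
\big|\,\|v\|-|\sigma_a|^qM^{q/p}\big|\le\|e\|=O_{\mathbb P}(\delta^q).
$$
By (3), we also have $\big||\sigma_a|^q-|\sigma_t|^q\big|\le|\sigma_a-\sigma_t|^q=O_{\mathbb P}(\delta^q)$. Since $\|v\|=|\sigma_t|^qR^{q/p}$ and $|\sigma_t|^{-1}\le K$, it follows that $R^{q/p}-M^{q/p}=O_{\mathbb P}(\delta^q)$. By Step 1, both $M$ and $R$ tend to 1 in probability. The claim follows because $y^{p/q}$ is Lipschitz near 1.

*Step 3: the transformation $f$.* On the event $\{R>0\}$, whose probability tends to 1,
$$
\frac{f(\widehat V)-f(V)}{f'(\widehat V)\,\widehat V}=g(R),\qquad\text{where } g(y)=\log y\ \text{ or }\ g(y)=\frac{1-y^{-r}}r .
$$
In both cases $g(y)=y-1+O((y-1)^2)$ near 1. Steps 1 and 2 give $R-1=O_{\mathbb P}(m^{-\nu})$. Therefore
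$$
m^\nu g(R)-m^\nu(M-1)=O_{\mathbb P}\big(m^\nu\delta^q+m^{-\nu}\big)=O_{\mathbb P}\big(\Delta^{\min\{\theta,\gamma\nu\}}\big).
$$
Any positive $\varepsilon<\min\{\theta,\gamma\nu\}$ will do. $\blacksquare$

## References

[1] T. Bollerslev, J. Li and Z. Liao, Fixed-$k$ inference for volatility, *Quantitative Economics* 12 (2021), 1053–1084.

[2] D. Chen, J. Li, T. Xie and C. Yan, Glivenko–Cantelli theorems for integrated volatility functionals in pure-jump semimartingales with an application to cryptocurrency markets, arXiv:2609.07301 (2026).

[3] E. Giné and M. B. Marcus, The central limit theorem for stochastic integrals with respect to Lévy processes, *Ann. Probab.* 11 (1983), 58–77.

[4] A. Jakubowski, Principle of conditioning in limit theorems for sums of random variables, *Ann. Probab.* 14 (1986), 902–915.

[5] T. Kosmala and M. Riedle, Stochastic evolution equations driven by cylindrical stable noise, arXiv:2108.01746 (2021).

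[6] F. Kühn and R. L. Schilling, Maximal inequalities and some applications, arXiv:2204.04690 (2022).

[7] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.

[8] J. Rosiński and W. A. Woyczyński, On Itô stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals, *Ann. Probab.* 14 (1986), 271–286.

[9] C. Yan, D. Chen and J. Li, Nonparametric inference for spot volatility in pure-jump semimartingales, arXiv:2601.18371 (2026).
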